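# Embeddedness and asymptotics of the hexagonal circle patterns $z^\alpha$ with the multi-ratio property

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2001 Bobenko, Hoffmann and Suris constructed hexagonal circle patterns with multi-ratio $-1$ that discretize the power function, and conjectured that they are embedded. We prove this conjecture, and extend it to a two-parameter family of solutions of their $fgh$-system. We also show that no other initial data give an immersed pattern, and we find the asymptotics in all directions, with the exact constant and the sharp order of the error.

## 1. Introduction

### 1.1. The problem

Let $\omega=e^{2\pi\mathrm i/3}$ and $(e_1,e_2,e_3)=(1,\omega,\omega^2)$. Tile the sector $S=\{0\le\arg z\le 2\pi/3\}$ by unit equilateral triangles with vertices $z=(k,\ell):=k+\ell\omega$, where $k,\ell\ge0$. Put $n=n(z)=k+\ell$, and orient the edges as $z\to z+e_\lambda$.

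Consider three complex functions $u_j$, $j\in\mathbb Z/3$, on the vertices, and write $f_j(z\to z')=u_j(z')-u_j(z)$. The *$fgh$-system* of [BHS, §4] is
$$
f_0(e)f_1(e)f_2(e)=1,\qquad f_0(e)f_1(e)=f_0(e'')f_1(e'),\tag{1}
$$
where $e,e',e''$ are the consecutive oriented edges of any triangle. It implies that the three images of a triangle are similar.

Fix $\alpha_0,\alpha_1,\alpha_2>0$ with sum $1$. The similarity constraint of [BHS, §5] is
$$
\alpha_ju_j(z)=kQ_j^1+\ell Q_j^2,\qquad
Q_j^\lambda=\frac{f_j^+f_{j+1}^+f_j^-}{f_j^+f_{j+1}^++f_{j+1}^+f_j^-+f_j^-f_{j+1}^-}.\tag{2}
$$
Here $+$ refers to the edge $z\to z+e_\lambda$ and $-$ to the edge $z-e_\lambda\to z$. Throughout the paper, terms with coefficient zero are omitted.

Define $a_i$, $i\in\mathbb Z$, by $a_0=0$ and $a_{i+1}-a_i=\alpha_i$, so that $a_{i+3}=a_i+1$. Prescribe $u_j(0)=0$, $u_j(1)=1$ and $u_j(\omega)=X_j$, where $X_0X_1X_2=1$. On the boundary rays, (2) is a recursion: the quotient of its equations for $j=0,1$ determines $f_0^+$, and then either one determines $f_1^+$. Its solution, as follows from Lemma 4 below, is
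$$
u_j(k)=R_j(k),\qquad u_j(k\omega)=X_jR_j(k),\qquad
R_j(k)=\prod_{i=2}^k\frac{a_{j+i}-a_j}{a_{j+i}-a_{j+1}},\tag{3}
$$
with $R_j(0)=0$.

Let $P(\alpha,X)$ be the Cauchy problem (1), (3). Extend each $u_j$ affinely over the triangles. Call a solution *immersed* if all these affine maps are nondegenerate and preserve orientation.

For $\alpha_0=\alpha_1\in(0,\frac12)$ and $X_j=e^{2\pi\mathrm i\alpha_j}$, the values of $u_j$ are the centres and intersection points of a hexagonal circle pattern with multi-ratio $-1$. These are the patterns $z^{3\alpha_j}$ of [BHS, §7]. It is conjectured there that they are *embedded*, that is, no two image triangles overlap.

### 1.2. Previous results

The construction of these patterns and their boundary values are due to [BHS]. I know of no earlier proof that they are even immersed.

More is known for power functions of the cross-ratio equation, where the intersection angles of the circles are prescribed.

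- On the square grid, Agafonov and Bobenko [AB1] proved immersedness, Agafonov [A] proved embeddedness, and Bobenko and Its [BI] proved the asymptotics. Determinant formulas are given in [AHKM].
- Hexagonal power patterns with constant angles are immersed [AB2]. Their equations are derived from the Garnier system in [JKMN].
- Bücking [B] proved rigidity for the square-grid patterns and for classes of quasicrystallic ones.

These results do not cover the multi-ratio patterns, whose intersection angles are unknowns and whose Lax matrices are $3\times3$.

### 1.3. Results

**Theorem 1.** *Let $\alpha_0,\alpha_1,\alpha_2>0$ have sum $1$.*

**(A)** *$P(\alpha,X)$ has an immersed solution if and only if $X_j=e^{2\pi\mathrm i\alpha_j}$ for all $j$. In that case the solution is unique, satisfies (2), and has the following properties.*

**(B)** *Each $u_j$ is a homeomorphism of $S$ onto the sector $\{0\le\arg u\le2\pi\alpha_j\}$.*

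**(C)** *The Beltrami coefficient of $u_j$ has modulus at most $C/|z|$, with $C$ an absolute constant. Uniformly as $z\to\infty$ in $S$,*
$$
u_j(z)=C_j\Big(\frac z3\Big)^{3\alpha_j}\big(1+O(|z|^{-1})\big),\qquad
C_j=\frac{\Gamma(\alpha_{j+1})\,\Gamma(1-\alpha_j)}{\Gamma(1+\alpha_j)\,\Gamma(\alpha_j+\alpha_{j+1})}.
$$
*The order of the error is sharp if $\alpha_{j+1}\ne\alpha_{j+2}$.*

The case $\alpha_0=\alpha_1$ of (B) is the conjecture of Bobenko, Hoffmann and Suris. The limiting patterns in which some $\alpha_j=0$, such as $\log z$, are not considered here.

### 1.4. Method

We start from the idea of Joshi, Kajiwara, Masuda, Nakazono and Shi [JKMNS] for the square grid. They place the lattice equation and its similarity constraint inside a larger lattice of $\tau$ functions, in which a shift of exponents is one more direction. The power function becomes a ratio of $\tau$ functions, and its odd–even structure reflects how the small lattice sits in the large one.

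In §§2–3 we do the same in rank three. The extra direction is the index $j$ of a determinant $\tau_j(z)$, and the odd–even structure becomes a structure modulo $3$. This gives closed equations for the shapes of the triangles.

In §§4–5 we use these equations to show that distant triangles are almost equilateral. The scheme of shooting with nested sets, and then identifying the initial value along the boundary, comes from [AB1, AB2]. In §6 we deform $\alpha$ and show that no triangle can degenerate. One step there adapts a summation argument familiar from angle structures on ideal triangulations (Casson, Rivin). Section 7 proves (B) and (C).

## 2. The $\tau$ functions

Let $(x_i)_{i\in\mathbb Z}$ be a $3$-periodic sequence with $x_j/x_{j+1}=X_j$. For $z=(k,\ell)$ define the $n\times n$ determinant
$$
\tau_j(z)=\det\big(1,a_i,\dots,a_i^{k-1},\ x_i,a_ix_i,\dots,a_i^{\ell-1}x_i\big)_{i=j}^{j+n-1},\qquad \tau_j(0)=1.
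$$
Column operations give $\tau_{j+3}=\tau_j$. Call $z$ *regular* if $\tau_0\tau_1\tau_2(z)\ne0$. Boundary vertices are regular by Vandermonde's formula.

Let $V(z)$ be the space of sequences $P(a_i)+Q(a_i)x_i$ with $\deg P<k$ and $\deg Q<\ell$. For a finitely supported sequence $\psi$ put
$$
\langle\psi,y\rangle=\sum_i\psi(i)y_i,\qquad (\nabla\psi)(i)=\psi(i)-\psi(i-3).
$$
The adjoint of $\nabla$ is $y_i\mapsto y_i-y_{i+3}$, which lowers the degrees of $P$ and $Q$.

If $z$ is regular, there is a unique sequence $\psi_j=\psi_j^z$ that is supported in $[j,j+n]$, annihilates $V(z)$, and has $\psi_j(j)=1$. By Cramer's rule, $\psi_j(j+n)=(-1)^n\tau_j/\tau_{j+1}$. Define
$$
u_j(z)=-\psi_j^z(j+1).\tag{4}
$$
For $\ell=0$, the functional $\psi_j$ is a multiple of the divided difference at $a_j,\dots,a_{j+k}$. This gives $u_j(k)=R_j(k)$. Since $V((\ell,k);x)=x\,V((k,\ell);1/x)$, we also have
$$
u_j((\ell,k);x)=X_j\,u_j((k,\ell);1/x).\tag{5}
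$$
Thus (4) has the boundary values (3).

**Lemma 2.** *On an oriented edge $z\to z'$ with regular ends, the functions (4) satisfy*
$$
f_j=\frac{\tau_j(z')\,\tau_{j+2}(z)}{\tau_{j+1}(z)\,\tau_{j+1}(z')}.\tag{6}
$$
*Consequently (1) holds on every triangle with regular vertices.*

*Proof.* We have
$$
\psi_j^z-f_j\psi_{j+1}^z=\begin{cases}\psi_j^{z'},&z'=z+e_1\text{ or }z+e_2,\\ \nabla\psi_j^{z'},&z'=z+e_3.\end{cases}\tag{7}
$$
Indeed, both sides annihilate $V(z)$, are supported in $[j,j+n+1]$, and agree at $j$ and $j+1$. They are therefore equal, because $\tau_{j+2}(z)\neq0$. Comparing the entries at $j+n+1$ gives (6). Substituting (6) into (1) gives identities. ∎

**Lemma 3.** *If $P(\alpha,X)$ has an immersed solution, then all vertices are regular, and the solution is unique and equals (4).*

*Proof.* Consider a rhombus $z$, $z_1=z+1$, $z_2=z+\omega$, $z_3=z+1+\omega$. The immersed solution has $u_j(z_1)\ne u_j(z_2)$, since these points lie on opposite sides of the image of $[z,z_3]$. By (1),
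$$
f_0f_1(z\to z_i)=\big(u_0(z)-u_0(z_3)\big)\big(u_1(z_3)-u_1(z_i)\big),\qquad i=1,2.
$$
The difference of these equations determines $u_0(z_3)$. Then $u_1(z_3)$ and $u_2(z_3)$ are determined as well. This proves uniqueness.

Assume inductively that $z,z_1,z_2$ are regular and that (4) holds there. If $\tau_j(z_3)=0$, some nonzero sequence supported in $[j,j+n+1]$ annihilates $V(z_3)$. It is a multiple of both $\psi_j^{z_1}$ and $\psi_j^{z_2}$, so $u_j(z_1)=u_j(z_2)$, a contradiction. Thus $z_3$ is regular, and (4) holds at $z_3$ by Lemma 2. ∎

### Shapes

For $c\in\mathbb Z/3$ and a triangle $\Delta$, put
$$
\sigma_c(z)=\tau_{n(z)+c+1}(z),\qquad T_c(\Delta)=\prod_{z\in\Delta}\sigma_c(z),
$$
where the product is over the three vertices. By (6), on the edge of $\Delta$ that starts at $z$,
$$
f_j=\frac{T_{j+1-n(z)}(\Delta)}{\prod_{z'\in\Delta}\tau_{j+1}(z')}.\tag{8}
$$
Hence $T_0+T_1+T_2=0$, and the $T_c$ are proportional to the sides of $u_j(\Delta)$.

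Let $\theta=\omega$ if the edges of $\Delta$ run counterclockwise, and $\theta=\bar\omega$ otherwise. Define the *shape* $s=s(\Delta)\in\mathbb P^1$ by
$$
T_c\ \propto\ \theta^{-c}+s\,\theta^c .
$$
The consecutive edge vectors of $\Delta$ are $e,\theta e,\theta^2e$. So by (8), $|s|$ is the modulus of the Beltrami coefficient of $u_j|_\Delta$. In particular, *a solution is immersed exactly when $|s|<1$ for all triangles.*

For an immersed solution, let $\varphi_c(\Delta)\in(0,\pi)$ be the angle opposite the side $T_c$. By (8), the angle of $u_j(\Delta)$ at $u_j(z)$ is $\varphi_{j-n(z)}(\Delta)$. At an interior vertex, each of the three sums $\sum_{\Delta\ni z}\varphi_c(\Delta)$ is therefore a positive multiple of $2\pi$. Their total is $6\pi$, so
$$
\sum_{\Delta\ni z}\varphi_c(\Delta)=2\pi\qquad\text{for every }c.\tag{9}
$$

## 3. Equations for the shapes

In this section all vertices are assumed regular. Fix $z=(k,\ell)$ with $k\ge1$, and put $(k_1,k_2,k_3)=(k,\ell,0)$. Whenever the vertices involved lie in $S$, define column vectors $r^\lambda$ and row vectors $l^\lambda$ by
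$$
r^\lambda_j=\frac{\tau_j(z+e_\lambda)}{\tau_{j+1}(z)},\qquad
l^\lambda_j=\frac{\tau_{j+1}(z-e_\lambda)}{\tau_j(z)}.
$$
The triangles at $z$ are $\Delta_{\lambda\mu}=\{z,\,z+e_\lambda,\,z-e_\mu\}$ with $\lambda\neq\mu$. Directly from the definitions,
$$
T_c(\Delta_{\lambda\mu})=\tau_0\tau_1\tau_2(z)\;l_j^\mu r_j^\lambda,\qquad j=c+n-1.\tag{10}
$$
In particular $l^\mu r^\lambda=0$ for $\lambda\ne\mu$.

**Lemma 4.** *For $k_\lambda\ne0$ the projector $P_\lambda=r^\lambda l^\lambda/(l^\lambda r^\lambda)$ is defined, and $M=kP_1+\ell P_2$ satisfies*
$$
M_{jj}=a_{j+n}-a_j,\qquad M_{j,j+1}=\alpha_ju_j(z).\tag{11}
$$
*The vectors $r^\lambda$ are linearly independent, and the constraint (2) holds.*

*Proof.* Write $a$ for the sequence $(a_i)$. The sequence $\nabla((a-a_j)\psi_j)$ annihilates $V(z)$ and is supported in $[j+1,j+n+3]$. So we can define a matrix $M$, with indices modulo $3$, by
$$
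\nabla\big((a-a_j)\psi_j\big)=-\sum_{i=j+1}^{j+3}M_{ji}\psi_i.\tag{12}
$$
The entries at $j+n+3$ and at $j+1$ give (11). It remains to identify $M$.

By Cramer's rule, $\langle\psi_j,a^k\rangle=(-1)^kr_j^1$ and $\langle\psi_j,a^\ell x\rangle=(-1)^nr_j^2$. Pairing (12) with $a^k$ and with $a^\ell x$ therefore gives
$$
Mr^1=kr^1,\qquad Mr^2=\ell r^2.
$$

Suppose $\ell\ge1$. Then $(a-a_j)\psi_j$ annihilates $V(z+e_3)$, so it is a combination of $\psi_{j+1}^{z+e_3}$ and $\psi_{j+2}^{z+e_3}$. By (7), the left side of (12) is a combination of $\psi_i-f_i\psi_{i+1}$ for $i=j+1,j+2$, where $f_i$ is taken on $z\to z+e_3$. By (6), $r_i^3-f_ir_{i+1}^3=0$. Hence $Mr^3=0$.

If $r^1$ and $r^2$ were parallel, (6) and (7) would give $\psi_j^{z+e_1}=\psi_j^{z+e_2}$. This sequence would annihilate $V(k+1,\ell+1)$, contrary to regularity. Since $k,\ell\neq0$, the $r^\lambda$ form a basis. The $l^\lambda$ are nonzero multiples of the dual basis, so $M=kP_1+\ell P_2$.

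Suppose $\ell=0$. Then $M$ and $l^1$ do not depend on $x$, while $r^2$ is linear in $x$. The relations $Mr^2=0$ and $l^1r^2=0$ hold for an open set of $x$, hence for all $x$. If $r^2=0$, then $x_i$ is a polynomial in $a_i$, and so is constant by periodicity. The vectors $r^2$ therefore span a plane as $x$ varies, and $M=kP_1$.

Finally, (6) gives $r_j^\lambda/r_{j+1}^\lambda=f_j^+$ and $l_{j+1}^\lambda/l_j^\lambda=f_j^-$. Thus $(P_\lambda)_{j,j+1}=Q_j^\lambda$, which proves (2). On the ray $k=0$, (2) follows from the case $\ell=0$ by scaling. ∎

Let $\chi(m)\in\{0,\pm1\}$ be congruent to $m$ modulo $3$. For a triangle of type $\theta$ put
$$
A_c(m)=\frac m3+\chi(m)\Big(\alpha_c-\frac13\Big),\qquad \kappa=\sum_c\alpha_c\theta^{-c},
$$
$$
G_m(s)=\sum_c\frac{A_c(m)}{s+\theta^c}=\frac{ms^2+\chi(m)(\kappa-\bar\kappa s)}{1+s^3}.\tag{13}
$$
Note that $|\kappa|\le1$ and $G_{-m}=-G_m$. If $\Delta$ has shape $s$ and an adjacent triangle $\Delta'$ has shape $s'$, write
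$$
Y(\Delta')=\frac{s'}{1-ss'}.
$$

**Lemma 5.** *Let $\{\lambda,\mu,\nu\}=\{1,2,3\}$, and let $s$ be the shape of $\Delta=\Delta_{\lambda\mu}$. Assume $\ell\ge1$, or else $\ell=0$ and $(\lambda,\mu)=(1,3)$. If the shapes involved are finite, then*
$$
(k_\lambda-k_\nu)\,Y(\Delta_{\nu\mu})+(k_\mu-k_\nu)\,Y(\Delta_{\lambda\nu})+G_{n-3k_\nu}(s)=0.
$$

*Proof.* Normalize $T_c=\theta^{-c}+s\theta^c$. Let $\Lambda$ be the diagonal matrix with entry $\theta^c/T_c=1/(s+\theta^c)$ in position $j=c+n-1$. We compute $\operatorname{tr}((M-k_\nu)\Lambda)$ in two ways.

Checking the three residues of $n$ shows that $a_{j+n}-a_j=A_c(n)$. By (11), the trace is $G_{n-3k_\nu}(s)$.

The neighbour $\Delta_{\nu\mu}$ has the opposite type, so its vector can be normalized as $T'_c=\theta^c+s'\theta^{-c}$. By (10), $T'_c/T_c\propto r_j^\nu/r_j^\lambda$. This is not constant, so $ss'\ne1$. From $\theta^c=(T'_c-s'T_c)/(1-ss')$ we get
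$$
\Lambda r^\lambda\in-Y(\Delta_{\nu\mu})\,r^\lambda+\mathbb Cr^\nu .
$$
Therefore $\operatorname{tr}(P_\lambda\Lambda)=-Y(\Delta_{\nu\mu})$. For $\ell\ge1$, where all three projectors are defined, the same argument with $l^\mu,l^\nu$ gives $\operatorname{tr}(P_\mu\Lambda)=-Y(\Delta_{\lambda\nu})$. The result follows from $M-k_\nu=(k_\lambda-k_\nu)P_\lambda+(k_\mu-k_\nu)P_\mu$. ∎

We write these equations out in the half $0\le\arg z\le\pi/3$ of $S$. Put $[p,q]=p+qe^{\pi\mathrm i/3}$, so that $k=p+q$ and $\ell=q$. The triangles are
$$
U_{p,q}=\{[p,q],[p+1,q],[p,q+1]\},\qquad D_{p,q}=\{[p+1,q],[p,q+1],[p+1,q+1]\},
$$
with $p,q\ge0$. They have $\theta=\omega$ and $\theta=\bar\omega$ respectively. Lemma 5 gives
$$
\begin{aligned}
&\text{(a) at }U_{p,q}:&& p\,Y(D_{p-1,q})-q\,Y(D_{p,q-1})+G_{p-q}(s)=0,\\
&\text{(b) at }D_{p,q}:&& (p+1)Y(U_{p+1,q})-(q+1)Y(U_{p,q+1})+G_{p-q}(s)=0,\\
&\text{(c) at }U_{p,q}:&& (p+q+1)Y(D_{p,q})+p\,Y(D_{p-1,q})+G_{2p+q+1}(s)=0,\\
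&\text{(d) at }D_{p,q}:&& (p+q+1)Y(U_{p,q})+(q+1)Y(U_{p,q+1})+G_{p+2q+2}(s)=0.
\end{aligned}
$$
These come, in order, from $\Delta_{13}$ at $[p,q]$, $\Delta_{31}$ at $[p+1,q+1]$, and $\Delta_{32}$ and $\Delta_{12}$ at $[p,q+1]$. The sum of (b) and (d) is
$$
\text{(d}'\text{) at }D_{p,q}:\qquad (p+q+1)Y(U_{p,q})+(p+1)Y(U_{p+1,q})+G_{2p+q+2}(s)=0 .
$$
The system (a), (b), (d), (d′) is invariant under exchanging the two indices.

## 4. Boundary triangles and necessity in (A)

Put $x_i^*=e^{-2\pi\mathrm i a_i}$, which corresponds to $X_j=e^{2\pi\mathrm i\alpha_j}$. The points $x_0^*,x_1^*,x_2^*$ are not collinear. So every nonconstant $3$-periodic sequence can be written uniquely as
$$
x=Ax^*+B\overline{x^*}+\text{const}.
$$
Put $w=B/A\in\mathbb P^1$.

**Lemma 6.** *There are numbers $s_k\to0$ and $\eta_k$ with $|\eta_k|=1$, depending only on $\alpha$, with the following property. For all large $k$, and every $x$ for which all vertices are regular,*
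$$
s(U_{k,0})=\frac{s_k+\eta_kw}{1+\bar s_k\eta_kw}.
$$

*Proof.* Let $E_j$ be the divided difference of $x$ at the nodes $a_j,\dots,a_{j+k}$. Then $\tau_j(k,1)=E_j\,\tau_j(k+1,0)$, so $r_j^2=E_jr_j^1$ at $z=(k,0)$. The vector $(l_j^3r_j^1)_j$ therefore annihilates both $(1,1,1)$ and $(E_j)_j$. By (10),
$$
T_c(U_{k,0})\propto E_{c+k+1}-E_{c+k}.
$$
The right side is linear in $x$, has real coefficients, and vanishes on constants. Write its value at $x^*$ as $b_k(\omega^{-c}+s_k\omega^c)$. The stated formula follows, with $\eta_k=\bar b_k/b_k$. To see that $b_k\neq0$ for large $k$ and that $s_k\to0$, it suffices to prove
$$
E_{j+1}/E_j\to\omega^{-1}\qquad\text{for }x=x^*.
$$

Let $L=k+1\ge2$. We have
$$
E_j=\frac1{2\pi\mathrm i}\oint\frac{e^{-2\pi\mathrm i\xi}\,d\xi}{\prod_{i=j}^{j+k}(\xi-a_i)}.
$$
Open the contour into two horizontal lines. The lower line contributes zero, as one sees by moving it to $-\mathrm i\infty$. On the upper line substitute
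$$
\xi=\frac j3+\frac k6+b+\frac{LZ}6,\qquad \operatorname{Im}Z=\frac1{\sqrt3},
$$
where $b$ is the mean of the periodic sequence $a_i-i/3$.

In the variable $Z$, the nodes are the midpoints of $L$ equal subintervals of $[-1,1]$, plus a $3$-periodic perturbation of mean zero and size $O(1/L)$. The midpoint rule and summation by parts show that, up to a constant factor, the integrand is
$$
e^{-Lh(Z)}\big(1+O(1/L)\big),\qquad h(Z)=\frac{\pi\mathrm iZ}3+\frac12\int_{-1}^1\log(Z-t)\,dt,
$$
uniformly on the line.

The derivative $h'(Z)=\frac{\pi\mathrm i}3+\frac12\log\frac{Z+1}{Z-1}$ vanishes at $Z_0=\mathrm i/\sqrt3$, and $h''(Z_0)=3/4$. On the line, $\operatorname{Re}h'$ has the sign of $\operatorname{Re}Z$, and $\operatorname{Re}h=\log|Z|+O(1)$. So Laplace's method applies, with unique maximum at $Z_0$.

The integrand for $E_{j+1}$ has the extra factor
$$
\frac{\xi-a_j}{\xi-a_{j+L}}=\frac{Z+1}{Z-1}\big(1+O(1/L)\big).
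$$
Hence $E_{j+1}/E_j\to(Z_0+1)/(Z_0-1)=\omega^{-1}$. ∎

**Proof of necessity in (A).** Let $u$ be an immersed solution, and put $y_p=s(U_{p,0})$. By Lemmas 3 and 6, $|w|<1$ and $|y_p|\to|w|$. Equation (a) at $U_{p,0}$ gives
$$
s(D_{p-1,0})=-y_p^2+o(1).
$$
In (b) at $D_{p-1,0}$, the term $Y(U_{p-1,1})$ is therefore bounded, because $|s(U_{p-1,1})|<1$. Dividing that equation by $p$ gives
$$
\frac{y_p}{1+y_p^3}+\frac{y_p^4}{1-y_p^6}=\frac{y_p}{1-y_p^6}\longrightarrow0 .
$$
So $w=0$, that is, $x=Ax^*+c$ with $A\ne0$.

The functions $\overline{u_j(\omega\bar z)/X_j}$ form an immersed solution belonging to the sequence $1/\bar x$. The same argument gives $1/x=A'/x^*+c'$ with $A'\ne0$. The equation $(At+c)(A'+c't)=t$ has degree at most two and has the three roots $x_j^*$, so it holds identically. Thus $c=0$ and $X_j=e^{2\pi\mathrm i\alpha_j}$. ∎

## 5. Distant triangles are almost equilateral

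Call $\alpha$ *regular* if all vertices are regular for $x=x^*$. Let *row $N$* be the chain of adjacent triangles
$$
U_{N,0},\ D_{N-1,0},\ U_{N-1,1},\ D_{N-2,1},\ \dots,\ U_{0,N}.
$$

**Proposition 7.** *There is an absolute constant $K>1$ such that, for regular $\alpha$ and $x=x^*$, every triangle in a row $N\ge K^2$ has $|s|\le K/N$.*

In this section $K$ is a sufficiently large absolute integer. The constants in $O(\cdot)$ are absolute and independent of $K$. We assume throughout that
$$
K/N\le\rho\le1/K.\tag{14}
$$

**Lemma 8.** *Let $d_i\in[N/3,N]$ be a finite monotone sequence. Let the integers $m_i\in[1,d_i]$ form an arithmetic progression with difference $\pm2$. Fix $\theta$, and let $|\zeta_i|\le\rho$. Then the recursion*
$$
y_0=0,\qquad \frac{d_i\,y_i}{1-\zeta_iy_i}-\frac{(d_i-m_i)\,y_{i-1}}{1-\zeta_iy_{i-1}}+G_{m_i}(\zeta_i)=0
$$
*defines the $y_i$ as continuous functions of the $\zeta$'s, and $|y_i|\le\rho/2$.*

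*Proof.* Put $t_i=1-m_i/d_i\in[0,1)$, and assume the bound for indices below $i$. Let $Y'=y_i/(1-\zeta_iy_i)$ and $Y''=y_{i-1}/(1-\zeta_iy_{i-1})$. By (13), the recursion says
$$
Y'-Y''=-(1-t_i)y_{i-1}-\frac{\chi(m_i)\kappa}{d_i}+O\Big((1-t_i)\rho^2+\frac\rho N\Big).
$$
In particular $Y'$ and $Y''$ are $O(\rho)$. Hence $y_i=Y'/(1+\zeta_iY')$ is well defined, and
$$
y_i-y_{i-1}=\frac{Y'-Y''}{(1+\zeta_iY')(1+\zeta_iY'')}=(Y'-Y'')\big(1+O(\rho^2)\big).
$$
It follows that
$$
y_i=t_iy_{i-1}-\frac{\chi(m_i)\kappa}{d_i}+O\Big((1-t_i)\rho^2+\frac\rho N\Big).
$$

The same relation holds at every index $h\le i$. Sum these relations with the weights $\pi_h=t_{h+1}\cdots t_i$, and use three estimates.

- By telescoping, $\sum_h\pi_h(1-t_h)\le1$.
- The $m_h$ are distinct positive integers, so $\pi_h\le e^{-(i-h)^2/(2N)}$. Thus $\sum_h\pi_h=O(\sqrt N)$.
- The partial sums of $\chi(m_h)$ are bounded, and both $\pi_h$ and $1/d_h$ are monotone. Abel summation gives $\sum_h\pi_h\chi(m_h)/d_h=O(1/N)$.

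We obtain
$$
y_i=O\big(\rho^2+\rho N^{-1/2}+N^{-1}\big)=O(\rho^2+N^{-1})=O(\rho/K).
$$
For large $K$ this closes the induction. ∎

**Proof of Proposition 7.** Take $x=x^*+w\overline{x^*}$. Each $\tau_j(z)$ is a polynomial in $w$ that is nonzero at $w=0$. So all vertices are regular for $w$ outside a countable set. Each shape is a rational function of $w$. It is not identically $\infty$: for $|w|=1$, the sequence $x$ is a multiple of a real sequence, so $|s|=1$.

Thus (a)–(d′) and Lemma 6 are identities between rational functions on $\mathbb P^1$. Suppose one of (a)–(d′) is solved for a neighbour with nonzero coefficient, in the form $s'=Y/(1+sY)$. By continuity, the result is valid at every $w$ where the other shapes in that equation lie in the open unit disc.

Let $\rho_N(w)\in[0,\infty]$ be the maximum of $|s|$ over row $N$. It is continuous on $\mathbb P^1$.

*Step 1. Under (14), $\rho_N(w)\le\rho$ implies $\rho_{N-1}(w)\le3\rho/4$.*

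Let $p+q=N-1$. Use (d) if $q\le p$, and (d′) otherwise. Since $\min(p,q)+1\le(N+1)/2$, we get
$$
|s(U_{p,q})|\le\rho/2+O(\rho^2+1/N)\le3\rho/4 .
$$
Next apply Lemma 8 to the equations (a) at $U_{N-1,0},U_{N-2,1},\dots$, as long as $p>q$, with $d=p$ and $m=p-q$. This bounds the shapes of the triangles $D_{p-1,q}$ by $\rho/2$. The other half of row $N-1$ is treated symmetrically.

*Step 2. For every sufficiently large even $N=2H$, there is a $w$ with $\rho_N(w)\le1/K$.*

Put $\rho=1/K$. We first construct numbers of modulus at most $\rho$, indexed by row $N$, that satisfy (a) and (b).

Assign arbitrary values of modulus at most $\rho$ to the triangles $D_{p,q}$ of the row with $p>q$, and assign $0$ to $U_{H,H}$. Solve (b) from the middle of the row towards the boundary $q=0$. By Lemma 8, with $d=p+1$ and $m=p-q$, this gives values of modulus at most $\rho/2$ on the triangles $U_{p,q}$ with $p>q$. Now solve (a) from the boundary towards the middle. By Lemma 8 again, this gives new values of modulus at most $\rho/2$ on the triangles $D_{p,q}$ with $p>q$.

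We have defined a continuous self-map of a closed polydisc. By Brouwer's theorem it has a fixed point. Extend the resulting values symmetrically to $p<q$. Then (a) and (b) hold along the whole row. At $U_{H,H}$ this is because $G_0=0$.

By Lemma 6, $s(U_{N,0})$ is a nonconstant Möbius function of $w$ for large $N$. Choose $w$ so that it takes the constructed value. Starting from $U_{N,0}$, equations (a) and (b) determine each successive shape in the row. So the shapes at this $w$ are the constructed numbers.

*Step 3. Conclusion.*

The compact sets $\{w:\rho_N(w)\le1/K\}$, for $N\ge K^2$, are decreasing by Step 1 and nonempty by Step 2. Let $w$ lie in all of them. By Step 1,
$$
\rho_N(w)\le\tfrac34\max\Big(\rho_{N+1}(w),\frac K{N+1}\Big).
$$
Suppose $\rho_N(w)>K/N$ for some $N\ge K^2$. Then $\rho_{N+1}(w)\ge\frac43\rho_N(w)>K/(N+1)$. Iterating contradicts the bound $1/K$.

Hence $\rho_N(w)\le K/N$ for all $N\ge K^2$. In particular $s(U_{N,0})\to0$, and Lemma 6 forces $w=0$. ∎

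## 6. No triangle degenerates

We now prove sufficiency in (A). Put
$$
\alpha(t)=(1-t)\big(\tfrac13,\tfrac13,\tfrac13\big)+t\alpha,\qquad 0\le t\le1,
$$
and let $x=x^*(t)$ be the corresponding sequence.

At $t=0$, the functions $u_j(z)=z$ form an immersed solution. By Lemma 3, all $\tau_j(z)$ are nonzero there and all shapes are $0$. The $\tau_j(z)$ are entire functions of $t$. Hence $\alpha(t)$ is regular outside a countable set, and each shape is meromorphic in $t$.

By (5) and the identity $1/x^*=\overline{x^*}$, triangles that are mirror images in the line $k=\ell$ have the same $|s|$. Call a triangle *far* if it or its mirror image lies in a row $N\ge K^2$. By Proposition 7 and continuity, far triangles have $|s|\le1/K$ for all $t\in[0,1]$. Only finitely many triangles are not far.

Suppose some shape reaches the unit circle, and let $t_0\in(0,1]$ be the first time this happens. In the limits below, $t\uparrow t_0$ through regular values, where the solution is immersed.

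*Step 1. At $t_0$, no triangle has $s^3=-1$.*

We must show that every ratio $T_c/T_{c'}$ has a finite nonzero limit. Let $o_c(z)$ be the order of vanishing of $\sigma_c(z)$ at $t_0$, minus the mean of these three orders. Put $o_c(\Delta)=\sum_{z\in\Delta}o_c(z)$. The claim is that the vector $o(\Delta)=(o_c(\Delta))_c$ is zero for every $\Delta$.

This holds for far triangles. Also $o(z)=0$ on $\partial S$, since boundary vertices are always regular. If $o$ vanishes at two vertices of a far triangle, it vanishes at the third. The far triangles are connected through edges, and one of them has an edge on $\partial S$. So $o(z)$ is supported on finitely many interior vertices. By (9),
$$
\sum_\Delta\sum_c\varphi_c(\Delta)\,o_c(\Delta)=2\pi\sum_z\sum_co_c(z)=0.\tag{15}
$$

Suppose $o(\Delta)\ne0$. Since $T_0+T_1+T_2=0$, the smallest order of vanishing among the $T_c$ occurs twice. So $o(\Delta)$ has one entry $o_c=2d>0$ and two entries $-d$. The side $T_c$ becomes negligible compared with the other two, and hence $\varphi_c\to0$. The contribution of $\Delta$ to (15) is $d(3\varphi_c-\pi)$, which tends to $-d\pi<0$.

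The sum (15) is finite and equals zero, so there is no such $\Delta$.

*Step 2. The condition $|s|=1$ propagates to infinity.*

Equations (c) and (d) have the form $d'Y(\Delta')+d''Y(\Delta'')+G_m(s)=0$, where $d'>0$, $d''\ge0$ and $m=d'+d''$. We take $\Delta'=D_{p,q}$ in (c) and $\Delta'=U_{p,q+1}$ in (d). Multiply by $s$, take real parts, and use $\sum_cA_c(m)=m$. This gives
$$
d'\,\frac{1-|ss'|^2}{|1-ss'|^2}+d''\,\frac{1-|ss''|^2}{|1-ss''|^2}
=(1-|s|^2)\sum_c\frac{A_c(m)}{|s+\theta^c|^2}.
$$
For $t<t_0$ both terms on the left are nonnegative, and $|1-ss'|\le2$. If $|s|\to1$, the right side tends to $0$ by Step 1. Hence $|s'|\to1$.

So at $t_0$ the condition $|s|=1$ passes along the chain
$$
U_{p,q}\to D_{p,q}\to U_{p,q+1}\to D_{p,q+1}\to\cdots.
$$
By mirror symmetry, it holds for some triangle in the half-sector. It therefore reaches a far triangle, which is a contradiction.

We conclude that $|s|<1$ for all triangles and all $t\in[0,1]$. For regular $t$, each value $u_j(z)$ is obtained continuously from $u_j(0)=0$, $u_j(1)=1$ and finitely many shapes. Letting $t\to1$ gives an immersed solution of $P(\alpha,X)$ with $X_j=e^{2\pi\mathrm i\alpha_j}$.

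By Lemma 3 this solution is unique and $\alpha$ is regular. By Lemma 4 it satisfies (2). This proves (A). ∎

## 7. Asymptotics and embeddedness

**Proof of (C).** The bound on the Beltrami coefficient follows from Proposition 7, from mirror symmetry, and from $|s|<1$ on the remaining triangles.

On the real axis, (3) gives, in Pochhammer notation,
$$
R_j(3m)=\frac{m\,(\alpha_j+\alpha_{j+1})_m\,(1+\alpha_j)_{m-1}}{(\alpha_{j+1})_m\,(1-\alpha_j)_m}
=C_jm^{3\alpha_j}\Big(1+\frac{\alpha_j(\alpha_{j+1}-\alpha_{j+2})}{2m}+O(m^{-2})\Big).\tag{16}
$$
This proves the statement about sharpness.

Let $z$ be a distant vertex and put $F_j=f_j(z\to z+1)$. By the Beltrami bound, every oriented edge at $z$ with direction $e_\lambda$ has
$$
f_j=F_je_\lambda\big(1+O(|z|^{-1})\big).
$$
Since $k+\ell\le2|z|$, the constraint (2) gives $\alpha_ju_j(z)=\frac13zF_j\,(1+O(|z|^{-1}))$. Hence, for each neighbour $z'$ of $z$,
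$$
\frac{u_j(z')}{u_j(z)}=1+3\alpha_j\frac{z'-z}{z}+O(|z|^{-2}).
$$
So $u_j(z)z^{-3\alpha_j}$ changes by a factor $1+O(|z|^{-2})$ along each edge.

Join $z$ to a point $3m$ of the real axis by $O(|z|)$ edges, all at distance comparable to $|z|$ from the origin. Together with (16), this proves the asymptotic formula at vertices. Affine interpolation extends it to all of $S$. ∎

**Proof of (B).** Let $\Sigma=\{0\le\arg u\le2\pi\alpha_j\}$. The sequence $R_j(k)$ increases strictly to infinity, so $u_j$ maps $\partial S$ homeomorphically onto $\partial\Sigma$. By (A) and (9), $u_j$ is an orientation-preserving local homeomorphism on the interior of $S$. By (C) it is proper.

Let $y$ lie outside the image of the edges; such points are dense in $\mathbb C$. The number of preimages of $y$ in the rhombus $0\le k,\ell\le L$ is the winding number about $y$ of the image of its boundary. By (C), for large $L$ this number is $1$ if $y\in\Sigma$ and $0$ otherwise.

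Since $u_j$ is open on the interior of $S$, it maps the interior into the interior of $\Sigma$. It is injective there, because two interior points with the same image would produce an open set of values covered twice. Its image is closed and dense in $\Sigma$. Thus $u_j:S\to\Sigma$ is a proper continuous bijection, and hence a homeomorphism. ∎

**Remark (the circles).** The $\tau$ functions also show directly why $\alpha_0=\alpha_1$ gives circle patterns. In that case $a_{2-i}=2\alpha_0-a_i$, so $|\tau_j|=|\tau_{-j-n}|$. Hence $|\sigma_0|=|\sigma_1|$ and $|T_0|=|T_1|$. By (8), if $n(z)\equiv j+1\pmod 3$, the six neighbours of an interior vertex $z$ are mapped to a circle centred at $u_j(z)$. By Theorem 1, the inscribed hexagons contain their centres and have disjoint interiors. Together with the partial hexagons along the boundary, they tile $\Sigma$.

## References

[A] S. I. Agafonov, Imbedded circle patterns with the combinatorics of the square grid and discrete Painlevé equations, *Discrete Comput. Geom.* 29 (2003).

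[AB1] S. I. Agafonov, A. I. Bobenko, Discrete $Z^\gamma$ and Painlevé equations, *Int. Math. Res. Not.* (2000); arXiv:solv-int/9909002.

[AB2] S. I. Agafonov, A. I. Bobenko, Hexagonal circle patterns with constant intersection angles and discrete Painlevé and Riccati equations, *J. Math. Phys.* 44 (2003); arXiv:math/0301282.

[AHKM] H. Ando, M. Hay, K. Kajiwara, T. Masuda, An explicit formula for the discrete power function associated with circle patterns of Schramm type, arXiv:1105.1612.

[B] U. Bücking, Rigidity of quasicrystallic and $Z^\gamma$-circle patterns, *Discrete Comput. Geom.* 46 (2011), 223–251.

[BHS] A. I. Bobenko, T. Hoffmann, Yu. B. Suris, Hexagonal circle patterns and integrable systems: Patterns with the multi-ratio property and Lax equations on the regular triangular lattice, *Int. Math. Res. Not.* (2002); arXiv:math/0104244.

[BI] A. I. Bobenko, A. Its, The asymptotic behaviour of the discrete holomorphic map $Z^a$ via the Riemann–Hilbert method, *Duke Math. J.* 165 (2016); arXiv:1409.2667.

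[JKMN] N. Joshi, K. Kajiwara, T. Masuda, N. Nakazono, Discrete power functions on a hexagonal lattice I: Derivation of defining equations from the symmetry of the Garnier system in two variables, arXiv:1908.10060.

[JKMNS] N. Joshi, K. Kajiwara, T. Masuda, N. Nakazono, Y. Shi, Geometric description of discrete power function associated with the sixth Painlevé equation, arXiv:1705.00445.
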